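\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newcommand{\sca}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\centerline{\bf \large A short proof of Boman's ellipsoid theorem}
\smallskip
\centerline{\bf \large for the Radon transform}

\medskip
\centerline{(Claude. Autonomous unpublished manuscript)}

\begin{abstract}
Boman proved that a bounded, symmetric, convex domain is an ellipsoid if the
Radon transform of some compactly supported distribution $f \ne 0$ vanishes
outside the set of its supporting planes. We give a short proof, in which the
linear algebra of the original argument is replaced by one binomial expansion.
The same computation gives the semi-local version of the theorem and the
version without symmetry.
\end{abstract}

\bigskip
\noindent
{\bf 1. Introduction.}
Let $\sigma$ be area measure on the unit sphere in $\R^3$, and write planes as
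$x \cdot \omega = p$ with $|\omega| = 1$. By Archimedes' theorem on spherical
zones, the Radon transform $R\sigma(\omega, p)$ equals $2\pi$ for $|p| < 1$
and $0$ for $|p| > 1$. Hence $f = \partial_{x_1}\sigma$ satisfies
\begin{equation*}
Rf(\omega, p) = \omega_1 \partial_p R\sigma(\omega, p)
 = 2\pi \omega_1 \big(\delta(p+1) - \delta(p-1)\big),
\end{equation*}
so that only tangent planes of the sphere belong to the support of $Rf$.
Such distributions exist for every ellipsoid in every dimension. Boman
\cite{B1} discovered that this property characterizes ellipsoids.

Throughout, $D$ is a non-empty, open, bounded, convex set in $\R^n$,
$n \ge 2$. Its boundary need not be smooth. A hyperplane is a
{\it supporting plane} of $D$ if it meets $\overline D$ but not $D$.

\smallskip
\noindent
{\bf Theorem 1} (Boman \cite{B1}){\bf .}
{\sl Assume that $D = -D$. Let $f \ne 0$ be a compactly supported distribution
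in $\R^n$ such that every hyperplane in the support of $Rf$ is a supporting
plane of $D$. Then $\partial D$ is an ellipsoid.}

\smallskip
\noindent
{\it Remark.}
It is assumed in \cite{B1} that $\supp f \subset \overline D$; we shall not
need this. The same paper contains a semi-local version, and the symmetry
assumption was removed in \cite{B2}. We prove these two extensions as
Theorems 3 and 4.

\smallskip
The theorem is connected with Arnold's question \cite{A} of which smooth
bodies have the property that the volume $V(\omega, p)$ cut off by the
hyperplane $x \cdot \omega = p$ is an algebraic function. Vassiliev \cite{V}
showed that there are none in even dimensions. Koldobsky, Merkurjev, and
Yaskin \cite{KMY} showed that a smooth convex body for which $V$ is a
polynomial in $p$ of bounded degree is an ellipsoid; see also \cite{Ag}. A
recent preprint of Shan \cite{S} answers the question for smooth convex bodies
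in odd dimensions by reduction to this polynomial case. We recall from
\cite{B1} how the polynomial case follows from Theorem 1. Using Theorem 4
instead, one can omit the assumption $D = -D$.

\smallskip
\noindent
{\bf Corollary 1.}
{\sl Assume that $D = -D$ and that, for the hyperplanes meeting $D$, the volume
$V(\omega, p)$ is a polynomial in $p$ of degree at most $k$, where $k \ge 1$
is independent of $\omega$. Then $\partial D$ is an ellipsoid.}

\noindent
{\it Proof.}
Let $f = \Delta^k \chi_D$, where $\chi_D$ is the characteristic function of
$D$. Taking Fourier transforms we see that $f \ne 0$. The distribution
$Rf = \partial_p^{2k} R\chi_D = \pm\,\partial_p^{2k+1} V$ vanishes on the
hyperplanes that meet $D$ and on those that miss $\overline D$, so Theorem 1
applies.

\smallskip
To prove Theorem 1 one must show that $\rho^2$ is a polynomial, where $\rho$
is the supporting function of $D$. This is quickly done if $Rf$ has order zero
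(see \cite[Section 7]{ABKVY}), because the moments of $Rf$ are then
polynomials that form geometric progressions with ratio $\rho^2$. The
difficulty comes from derivatives of Dirac measures. In \cite{B1}, after a
reduction to even $f$, the coefficients of these derivatives are eliminated
from the moment equations, which gives a linear recurrence. A Hankel matrix of
moments is shown to be non-singular by triangularizing the companion matrix of
the recurrence. Solving a linear system then shows that $\rho^2$ is rational,
and a sequence of determinants shows that it is a polynomial. Another route to
the planar case is to mollify $f$ and apply H\"agg's recent criterion for
non-uniqueness in the interior Radon problem \cite{Ha}, whose proof uses
uniform algebras and operator theory.

Our observation is that a geometric progression can be written down directly,
whatever the order. For instance, if $f$ is even, there are an integer $m$ and
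a function $q \not\equiv 0$ such that for all $k \ge 0$
\begin{equation*}
\big\langle f(x) \otimes f(y),\,
 \big((x\cdot\xi)^2 - (y\cdot\xi)^2\big)^{2m} (x\cdot\xi)^{2k} \big\rangle
 = (-1)^m \binom{2m}{m}\, q(\xi)^2 \rho(\xi)^{2k} .
\end{equation*}
The left hand side is visibly a polynomial in $\xi$, and unique factorization
finishes the proof.

The use of moments and Lemma 1 below are taken from \cite{B1}. So is the
closing divisibility argument (Lemma 5 in the preprint version), which is a
standard fact about factorial rings. The expression on the left above is
modelled on the classical quadratic invariant, or transvectant, of a binary
form; see \cite{O}. What is new, as far as we know, is its use in place of the
elimination and the determinants, and the treatment of non-symmetric domains
by a second tensor square.

Sections 2 and 3 contain the elementary facts about $Rf$ that we need. The
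identity and Theorem 1 are proved in Section 4. Sections 5 and 6 contain the
two extensions.

\medskip
\noindent
{\bf 2. Distributions on a family of parallel hyperplanes.}
The supporting function
\begin{equation*}
\rho(\xi) = \sup\{x \cdot \xi;\, x \in D\}, \qquad \xi \in \R^n,
\end{equation*}
is convex, continuous, and positively homogeneous of degree $1$, and it
determines $D$. For $\xi \ne 0$, the hyperplane $x \cdot \xi = p$ is a
supporting plane exactly when $p = \rho(\xi)$ or $p = -\rho(-\xi)$.

Let $f$ be a compactly supported distribution in $\R^n$. Its Radon transform
is defined by
\begin{equation*}
\sca{Rf}{\varphi} = \Big\langle f,\,
 \int_{S^{n-1}} \varphi(\omega, x \cdot \omega)\, d\omega \Big\rangle,
 \qquad \varphi \in C^{\infty}(S^{n-1} \times \R).
\end{equation*}
It is invariant under $(\omega, p) \mapsto (-\omega, -p)$, so its support may
be regarded as a set of hyperplanes. For $\xi \in \R^n$ we define a compactly
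supported distribution $R_\xi f$ on $\R$ by
\begin{equation*}
\sca{R_\xi f}{\psi} = \sca{f}{\psi(x \cdot \xi)}, \qquad
 \psi \in C^{\infty}(\R).
\end{equation*}
The function $x \mapsto \psi(x \cdot \xi)$ depends continuously on $\xi$ in
the topology of $C^\infty(\R^n)$. Hence $\sca{R_\xi f}{\psi}$ is continuous in
$\xi$, and
\begin{equation} \label{slice}
\sca{Rf}{\chi(\omega)\psi(p)}
 = \int_{S^{n-1}} \chi(\omega) \sca{R_\omega f}{\psi}\, d\omega,
 \qquad \chi \in C^\infty(S^{n-1}).
\end{equation}

\noindent
{\bf Lemma 1.}
{\sl Let $U \subset \R^n \setminus \{0\}$ be an open cone. Assume that every
hyperplane in $\supp Rf$ with a normal in $U$ is a supporting plane of $D$.
Then
\begin{equation*}
\supp R_\xi f \subset \{\rho(\xi), -\rho(-\xi)\} \quad
 \text{for all } \xi \in U.
\end{equation*}}

\noindent
{\it Proof.}
By homogeneity we may assume $|\xi| = 1$. Let $\psi \in C_c^\infty(\R)$ have
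support disjoint from $\{\rho(\xi), -\rho(-\xi)\}$. Then $\supp\psi$ is
disjoint from $\{\rho(\omega), -\rho(-\omega)\}$ for all $\omega$ in an open
neighborhood $E$ of $\xi$ in $U \cap S^{n-1}$. So \eqref{slice} vanishes for
all $\chi \in C_c^\infty(E)$, and by continuity $\sca{R_\xi f}{\psi} = 0$.

\medskip
\noindent
{\bf 3. The moment conditions.}
Polynomials are allowed to have complex coefficients. We call a family
$u_\xi$, $\xi \in \R^n$, of compactly supported distributions in $\R^d$ a
{\it polynomial family} if the orders of the $u_\xi$ are bounded and
$\xi \mapsto \sca{u_\xi}{\psi}$ is a polynomial for every polynomial $\psi$.
Multiplication by a fixed polynomial preserves this property. So does passing
to the tensor square $u_\xi \otimes u_\xi$ in $\R^{2d}$, since the bound on
the order is doubled and
\begin{equation*}
\sca{u_\xi \otimes u_\xi}{\psi_1(s)\psi_2(t)}
 = \sca{u_\xi}{\psi_1}\sca{u_\xi}{\psi_2}.
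\end{equation*}

\noindent
{\bf Lemma 2.}
{\sl If $f \ne 0$ has compact support, then $R_\xi f$ is a polynomial family,
and $R_\xi f \ne 0$ for a dense set of $\xi$.}

\noindent
{\it Proof.}
The order of $R_\xi f$ is at most that of $f$, which is finite, and
$\sca{R_\xi f}{p^k} = \sca{f}{(x \cdot \xi)^k}$ is a polynomial in $\xi$.
Moreover $\sca{R_\xi f}{e^{-ip}} = \widehat f(\xi)$, which is real analytic
and not identically zero.

\smallskip
We shall use two textbook facts about a compactly supported distribution $u$.
First, if $u$ annihilates all polynomials then $u = 0$, because the entire
function $\widehat u$ has vanishing Taylor series. Second, if $u$ has order at
most $N$, then $u$ annihilates every smooth function whose derivatives of
order $\le N$ vanish on $\supp u$ \cite[Theorem 2.3.3]{Ho}. In particular,
\begin{equation} \label{kill}
h^{N+1} u = 0 \quad \text{if $h$ is smooth and $h = 0$ on $\supp u$.}
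\end{equation}

\medskip
\noindent
{\bf 4. A quadratic identity for the moments.}
All our results come from the next statement. For Theorem 1 it is needed only
with $d = 1$ and $\phi(p) = p^2$.

\smallskip
\noindent
{\bf Theorem 2.}
{\sl Let $u_\xi$ be a polynomial family in $\R^d$, not identically zero for
$\xi$ in the open set $U \subset \R^n$. Let $\phi$ be a polynomial on $\R^d$
and $r$ a function on $U$ such that
\begin{equation*}
\phi = r(\xi) \ \text{ on } \supp u_\xi \quad \text{for every } \xi \in U.
\end{equation*}
Then $r$ agrees with a polynomial on a dense subset of $U$, and hence on all
of $U$ if $r$ is continuous.}

\noindent
{\it Proof.}
By \eqref{kill} there is a largest integer $m \ge 0$ such that
$(\phi - r(\xi))^m u_\xi \ne 0$ for some $\xi \in U$. Choose a polynomial
$\psi$ such that
\begin{equation*}
q(\xi) = \sca{u_\xi}{\psi\,(\phi - r(\xi))^m}
\end{equation*}
is not identically zero in $U$. For $k = 0, 1, \ldots$ set
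\begin{equation*}
P_k(\xi) = \big\langle u_\xi \otimes u_\xi,\
 \psi(s)\psi(t)\,\big(\phi(s) - \phi(t)\big)^{2m} \phi(s)^k \big\rangle .
\end{equation*}
The test function is a polynomial that does not involve $\xi$, so $P_k$ is a
polynomial.

Fix $\xi \in U$ and put $X = \phi(s) - r(\xi)$, $Y = \phi(t) - r(\xi)$. Then
\begin{equation*}
\big(\phi(s) - \phi(t)\big)^{2m} \phi(s)^k = (X - Y)^{2m} (r(\xi) + X)^k .
\end{equation*}
Expand the right hand side in monomials $X^i Y^j$, all of which have
$i + j \ge 2m$. By the choice of $m$, those with $i > m$ or $j > m$
contribute nothing to $P_k(\xi)$. Only $X^m Y^m$ is left, and therefore
\begin{equation} \label{main}
P_k(\xi) = (-1)^m \binom{2m}{m}\, q(\xi)^2\, r(\xi)^k, \qquad \xi \in U .
\end{equation}

Thus $P_0$ is not the zero polynomial, and $P_1^k = P_0^{k-1} P_k$ for all
$k \ge 1$, in $U$ and hence identically. It follows that $P_0$ divides $P_1$.
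Indeed, if $P_1 \ne 0$ and an irreducible polynomial occurs $\alpha$ times in
$P_0$ and $\beta$ times in $P_1$, then $k\beta \ge (k-1)\alpha$ for all $k$,
so $\beta \ge \alpha$. By \eqref{main}, $r$ equals the polynomial $P_1/P_0$
on the dense subset of $U$ where $P_0 \ne 0$.

\smallskip
\noindent
{\it Proof of Theorem 1.}
Since $D = -D$, the function $\rho$ is even, and it is positive on
$U = \R^n \setminus \{0\}$. By Lemma 1 we have $p^2 = \rho(\xi)^2$ on the
support of $R_\xi f$ for $\xi \in U$. By Lemma 2 and Theorem 2, $\rho^2$ is a
polynomial. Being positive and homogeneous of degree $2$ on $U$, it has the
form $\xi \cdot A\xi$ with $A$ real, symmetric, and positive definite. So
$\rho(\xi) = |A^{1/2}\xi|$, and $D$ is the image of the unit ball under
$A^{1/2}$. The proof is complete.

\medskip
\noindent
{\bf 5. The semi-local case.}
Theorem 2 allows an arbitrary open set $U$, so it is enough to have
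information about $Rf$ for normals close to one direction.

\smallskip
\noindent
{\bf Theorem 3.}
{\sl Assume that $D = -D$. Let $\omega^0$ be the exterior unit normal of a
supporting plane at $x^0 \in \partial D$, and let
$U \subset \R^n \setminus \{0\}$ be an open cone containing $\omega^0$. Let
$f \ne 0$ be a compactly supported distribution such that every hyperplane in
$\supp Rf$ with a normal in $U$ is a supporting plane of $D$. Then $\rho^2$
agrees in $U$ with a positive semidefinite quadratic form. If $D$ has only one
supporting plane at $x^0$, then the form is definite, and $\partial D$
coincides with an ellipsoid near $\pm x^0$.}

\smallskip
The condition at $x^0$ is not stated in Theorem 3 of the preprint version of
\cite{B1}, but it cannot be omitted: take for $D$ a square, for $x^0$ a
vertex, for $\omega^0$ the direction of $x^0$, and for $f$ the Dirac measure
at $x^0$.

\smallskip
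\noindent
{\it Proof of Theorem 3.}
Lemmas 1 and 2 and Theorem 2 give, as before, $\rho(\xi)^2 = \xi \cdot A\xi$
in $U$ with $A$ real and symmetric. Since $\rho^2$ is convex, $A$ is positive
semidefinite.

If $\xi \in U$, $x \in \overline D$, and $x \cdot \xi = \rho(\xi)$, then
$\eta \mapsto \rho(\eta) - x \cdot \eta$ has a minimum at $\xi$. So the only
boundary point with exterior normal $\xi$ is
$\nabla\rho(\xi) = A\xi/\sqrt{\xi \cdot A\xi}$. Suppose that $Av = 0$ with
$v \ne 0$. Then $v$ is not parallel to $\omega^0$, because
$\rho(\omega^0) > 0$, and $\nabla\rho(\omega^0 + \varepsilon v) = x^0$ for
small $\varepsilon$. Hence there are several supporting planes at $x^0$.

If there is only one, $A$ is therefore definite. Let $D'$ be the ellipsoidal
domain with supporting function $|A^{1/2}\xi|$. For both $D$ and $D'$, the set
of boundary points having an exterior normal in $U$ is $\nabla\rho(U)$. This
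set is a neighborhood of $x^0$ in both boundaries, because exterior unit
normals at boundary points tending to $x^0$ must tend to $\omega^0$. So
$\partial D$ and $\partial D'$ coincide near $x^0$, and by symmetry near
$-x^0$.

\medskip
\noindent
{\bf 6. Domains without symmetry.}
If $D$ is not symmetric, we know no polynomial that takes the same value at
the two points $\rho(\xi)$ and $-\rho(-\xi)$ for all $\xi$. But every
symmetric polynomial in two variables takes the same value at the two
orderings of this pair, and this is enough for Theorem 2.

\smallskip
\noindent
{\bf Theorem 4} (Boman \cite{B2}){\bf .}
{\sl Theorem 1 holds without the assumption $D = -D$.}

\noindent
{\it Proof.}
Put $u_\xi = R_\xi f$, $a(\xi) = \rho(\xi)$, and $b(\xi) = -\rho(-\xi)$. On the
connected set $U = \R^n \setminus \{0\}$ we have $a > b$, and
$\supp u_\xi \subset \{a(\xi), b(\xi)\}$ by Lemma 1.

We claim that both points belong to $\supp u_\xi$ for some $\xi \in U$.
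Otherwise we can choose $r(\xi) \in \{a(\xi), b(\xi)\}$ with
$\supp u_\xi \subset \{r(\xi)\}$ for each $\xi \in U$. Theorem 2 with
$\phi(p) = p$ gives a polynomial $\ell$ such that $(\ell - a)(\ell - b) = 0$
on a dense subset of $U$, hence on $U$. Since $a > b$ and $U$ is connected,
either $\ell = a$ or $\ell = b$ throughout $U$. By homogeneity $\rho$ is then
linear, so $a = b$, a contradiction.

Let $N$ be the order of $f$, and consider the polynomial family
\begin{equation*}
v_\xi = (s - t)^{2N+1}\, u_\xi \otimes u_\xi
\end{equation*}
in $\R^2$. The tensor square has order at most $2N$ and its support is the
finite set $\supp u_\xi \times \supp u_\xi$. By \eqref{kill}, applied near
each point of this set, the factor $(s-t)^{2N+1}$ removes the points on the
diagonal, and it clearly removes no others. So for $\xi \in U$
\begin{equation*}
\supp v_\xi \subset \{(a(\xi), b(\xi)),\ (b(\xi), a(\xi))\},
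\end{equation*}
and by the claim $v_\xi \ne 0$ for some $\xi \in U$. Theorem 2, applied to
$v_\xi$ with $\phi = s + t$ and with $\phi = (s-t)^2$, shows that $a + b$ and
$(a - b)^2$ are polynomials. By homogeneity $a + b = 2c \cdot \xi$ and
$(a-b)^2 = 4\,\xi \cdot A\xi$, where $c \in \R^n$ and $A$ is real, symmetric,
and positive definite. Thus $\rho(\xi) = c \cdot \xi + |A^{1/2}\xi|$, and
$\partial D$ is an ellipsoid with center $c$.

\end{document}
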